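\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tmf}{tmf}

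\begin{document}
\title{Connective Lubin--Tate Spectra and\\ Topological Cyclic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Fang, we show that the connective Lubin--Tate spectrum of height $n$ maps to $\TC^-$ or $\TC$ of an $E_\infty$-ring of height $n-1$ exactly for $n\leq 2$, and to that of a connective one exactly for $n=1$. The obstruction is the image of $J$, whose complex $e$-invariant is detected in $\TC^-$ of every $E_\infty$-ring of height at least two. In particular, no such ring has even topological Hochschild homology.
\end{abstract}

\tableofcontents

\section{Introduction}
Chromatic redshift is the principle that algebraic $K$-theory raises the height of a ring spectrum by one. Proposed by Ausoni and Rognes \cite{AR08}, it was established in important examples by Hahn--Wilson \cite{HW22} and Yuan \cite{Yua21}, and for $E_\infty$-rings of non-negative height by Burklund--Schlank--Yuan \cite{BSY22}. For ordinary rings one knows something much more concrete. By Suslin's theorem \cite{Sus84}, the $p$-complete $K$-theory of an algebraically closed field of characteristic zero is the connective cover $ku_p$ of a Lubin--Tate spectrum of height one. The same holds for the ring of integers in $\C_p$, whose topological cyclic homology is therefore a $ku_p$-algebra. This ring is perfectoid, so its $p$-complete $\THH$ is moreover concentrated in even degrees. Evenness of this kind is the basis of the motivic filtrations of \cite{BMS19}.

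One would like to have such ``sufficiently large'' rings at every height. Let $e_n=\tau_{\geq 0}E_n$ be the connective cover of a Lubin--Tate spectrum of height $n$. In his work on higher topological Hochschild homology, Fang asks \cite[Question 4.2]{Fan26} whether there is an $E_\infty$-ring $R$ of height $n-1$ with an $E_\infty$-map
\[ e_n \to \THH(R)^{h\T} \qquad\text{or}\qquad e_n\to \TC(R)^{\wedge}_p. \]
We answer both questions for all $n$ and all primes. Below, $\TC^-$ and $\TC$ are $p$-completed, and $E_n$ is any Lubin--Tate spectrum of height $n$, except that we take $E_1=KU_p$. The following will be proven in Section \ref{sec:maps}.

\begin{thm}\label{thm:intro1}
Let $n\geq 1$ and let $F$ be either $\TC^-$ or $\TC$.
\begin{enumerate}[(a)]
\item There is an $E_\infty$-ring $R$ of height $n-1$ with an $E_\infty$-map $e_n\to F(R)$ if and only if $n\leq 2$.
\item There is a connective such $R$ if and only if $n=1$.
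\end{enumerate}
In the negative cases there is not even a map of spectra $e_n\to F(R)$ preserving the unit. If $\THH(R)^{h\T}$ is left uncompleted, there is no unital map to it for any $n\geq 2$.
\end{thm}

The obstruction comes from the sphere. Quillen \cite{Qui76} found the image of $J$ in the $K$-theory of $\Z$, and B\"okstedt and Madsen \cite{BM94} found it at odd primes in $\TC(\Z_p)$. In height zero one can get rid of these classes by enlarging the ring, as Suslin's theorem shows. Our main result says that in higher heights one cannot. It combines Theorems \ref{thm:periodic}, \ref{thm:connective} and \ref{thm:uncompleted}.

\begin{thm}\label{thm:intro2}
Let $R$ be an $E_\infty$-ring and let $\theta\in\pi_{2k-1}\S$ be a $p$-primary element with non-zero complex $e$-invariant.
\begin{enumerate}[(a)]
\item If $R$ has height at least $h\geq 2$, then $\theta$ is non-zero in $\pi_*L_{K(i)}\TC^-(R)$ for every $1\leq i\leq h-1$. In particular, it is non-zero in $\pi_*\TC^-(R)$.
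\item If $R$ is connective and has height at least $1$, then $\theta$ is non-zero in $\pi_*\TC^-(R)$.
\item If $R$ has height at least $1$, then $\theta$ is non-zero in the uncompleted $\pi_*\THH(R)^{h\T}$.
\end{enumerate}
In each case the same follows for $K(R)$, localized or completed in the same way.
\end{thm}

The range of $i$ in (a) is optimal, and neither the connectivity in (b) nor the absence of completion in (c) can be dropped; see Proposition \ref{prop:sharp}. We record one further consequence, which is contained in Corollary \ref{cor:noteven}.

\begin{cor}\label{cor:intro}
Let $R$ be an $E_\infty$-ring that has height at least $2$, or is connective and has height at least $1$. Then $\THH(R)^\wedge_p$ has non-zero homotopy in some odd degree. None of $K(R)^\wedge_p$, $\TC(R)$ and $\TC^-(R)$ receives a unital map from $MU$, $ko$, $\tmf$ or any $MO\langle m\rangle$.
\end{cor}

Thus in these heights there is no $E_\infty$-analogue of a perfectoid ring, as far as evenness of absolute $\THH$ is concerned. In \cite{HW22} and \cite{HRW22} evenness is achieved by working relative to a base such as $MU$, and the corollary shows that enlarging $R$ is no substitute for this. One may also compare the theorem that $E_\infty$-rings of positive height contain no primitive $p$-th roots of unity for odd $p$; see \cite{Dev20}.

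The proof rests on two known theorems. The chromatic Nullstellensatz \cite{BSY22} reduces us to Lubin--Tate spectra. For these, we identify the Connes operator in a suitable homology theory with the de Rham differential on the Igusa tower. The irreducibility of this tower, due to Igusa \cite{Igu68} and Gross \cite{Gro79}, then shows that there are no horizontal elements of non-zero degree. At height two this is the circle of ideas around the monodromy of the unit root crystal in \cite[Chapter 4]{Kat73}. Parts (b) and (c) need only a rational computation after the reduction.

Our methods say nothing about $L_{K(n)}K(R)$ for $R$ of height $n-1\geq 1$, which is the subject of the conjectures in \cite{AR08}.

\subsection*{Conventions and notation}
We fix a prime $p$, work $\infty$-categorically and write $\otimes$ for the smash product. An $E_\infty$-ring $R$ has \emph{height at least $h$} if $K(h)\otimes R\neq 0$. By \cite{Hah16}, it then has height at least $j$ for all $0\leq j\leq h$. It has \emph{height $h$} if moreover $K(h+1)\otimes R=0$. We write $E_h(L)$ for the Lubin--Tate spectrum of a height $h$ formal group over an algebraically closed field $L$ of characteristic $p$.

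The circle group is denoted by $\T$. There are $E_\infty$-maps $\iota\colon R\to\THH(R)$ and $\mu\colon \THH(R)\to R$ with $\mu\iota\simeq\mathrm{id}$, and $\mu$ is equivariant for the trivial action on $R$. We set $\TC^-(R)=(\THH(R)^{h\T})^\wedge_p$. Also for non-connective $R$, we define $\TC(R)$ as in \cite{NS18}, namely as the $p$-completed equalizer of
\begin{equation}\label{eq:TC}
\varphi,\ \mathrm{can}\colon\ \THH(R)^{h\T}\longrightarrow (\THH(R)^{tC_p})^{h\T}.
\end{equation}
The trace gives $E_\infty$-maps $K(R)\to \THH(R)^{h\T}$ and $K(R)^\wedge_p\to\TC(R)\to\TC^-(R)$; see \cite{BGT14}.

For a spectrum $X$ with $\T$-action, the \emph{Connes operator} $d\colon\pi_jX\to\pi_{j+1}X$ is induced by the action and the fiber $S^1\to\Sigma^\infty\T_+$ of the collapse map to $\S$. It is zero for trivial actions and hence vanishes on the image of $\pi_*X^{h\T}$.

\section{The Connes operator on Lubin--Tate spectra}\label{sec:connes}
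In this section we compute the Connes operator on $\THH(E_h(L))$ in Morava $E$-theory of heights $h$ and $h-1$, and determine its kernel in the second case.

\begin{notation}\label{not:setup}
Let $1\leq i\leq h$ and $E=E_h(L)$. We write $E_0=W(L)[[u_1,\dots,u_{h-1}]]$, with coordinates such that $(p,u_1,\dots,u_{j-1})$ cuts out the locus of height at least $j$. Let $C$ be the Lubin--Tate spectrum of the Honda formal group $H$ of height $i$ over $\F_p$, so that
\[ C_*=C_0[\beta^{\pm1}],\qquad C_0=\Z_p[[w_1,\dots,w_{i-1}]],\qquad |\beta|=2. \]
Let $\m\subset C_0$ be the maximal ideal. By $J$ we always mean an ideal of the form $(p^a,w_1^a,\dots,w_{i-1}^a)$ with $a\geq 1$, and by $C/J$ the corresponding iterated cofiber of $C$-modules. It has homotopy groups $C_*/J$ and the Bousfield class of $K(i)$. Finally, we set $B=\pi_0(C\otimes E)$.
\end{notation}

Both $C$ and $E$ are Landweber exact and even periodic. Hence $\pi_*(C\otimes E)=B[\beta^{\pm1}]$, the ring $B$ is flat over $C_0$, and $\Spec B$ is the scheme of isomorphisms between the two formal groups over $\Spec(C_0\otimes E_0)$.

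\subsection{A spectral sequence with two lines}
The following is a form of the B\"okstedt spectral sequence. For mod-$p$ homology, the description of the Connes operator can be found in \cite{MS93} and \cite{AR05}.

\begin{lemma}\label{lem:twolines}
Assume that the cotangent complex of $B/\m$ over $\F_p$ is a free module of rank at most $1$, placed in degree $0$. Then $\iota$ and $\mu$ induce inverse isomorphisms
\[ \pi_{2k}(C/J\otimes\THH(E))\cong (B/J)\,\beta^k. \]
Moreover, there are isomorphisms
\[ \pi_{2k+1}(C/J\otimes\THH(E))\cong \Omega^1_{(B/J)/(C_0/J)}\,\beta^k, \]
under which the Connes operator sends $b\beta^k$ to $(db)\beta^k$.
\end{lemma}
\begin{proof}
We filter $C/J\otimes\THH(E)$ by the skeleta of the cyclic bar construction. As $B$ is flat over $C_0$, we have
\[ \pi_*(C/J\otimes E^{\otimes(s+1)})\cong (B/J)^{\otimes_{C_0/J}(s+1)}[\beta^{\pm1}]. \]
We thus obtain a strongly convergent spectral sequence
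\[ E^2_{s,*}=\HH_s^{C_0/J}(B/J)[\beta^{\pm1}]\ \Longrightarrow\ \pi_{s+*}(C/J\otimes\THH(E)). \]
By flatness, the cotangent complex of $B/J$ over $C_0/J$ reduces modulo $\m$ to that of $B/\m$ over $\F_p$. Since $\m$ is nilpotent modulo $J$, it is again free of rank at most $1$ in degree $0$. Its derived exterior powers vanish from the second one on. By the Hochschild--Kostant--Rosenberg filtration, the $E^2$-term therefore consists of $B/J$ for $s=0$ and of $\Omega^1$ for $s=1$, in even internal degrees. There is no room for differentials or extensions.

Restricted along $\iota$, the action map $\T_+\otimes E\to\THH(E)$ is the realization of a simplicial map for the standard simplicial circle. On the non-degenerate $1$-simplex it is $E\simeq\S\otimes E\to E\otimes E$. Hence the Connes operator sends $b$ to the class of the Hochschild cycle $1\otimes b$, which is $db$ (fixing the sign of the identification accordingly).
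\end{proof}

\begin{cor}\label{cor:etale}
The map $\mu\colon\THH(E_h(L))\to E_h(L)$ is a $K(h)$-equivalence.
\end{cor}
\begin{proof}
Take $i=h$. Then $B/\m$ is the ring of locally constant $L$-valued functions on the profinite set of isomorphisms from $H$ to the formal group over $L$. This ring is perfect, so its cotangent complex vanishes and Lemma \ref{lem:twolines} applies.
\end{proof}

\subsection{The Igusa tower has only constant horizontal functions}
For the rest of this section we assume $h=i+1$ and write $t=u_i$ and $\Phi=B/\m$. A formal group isomorphic to $H$ has height exactly $i$. Hence $p,u_1,\dots,u_{i-1}$ vanish in $\Phi$ and $t$ is invertible, so that $\Phi$ is an algebra over $L((t))$. Its spectrum is the Igusa tower: the torsor of isomorphisms from $H$ to the formal group of $E$ over $L((t))$, under the profinite group $\mathrm{Aut}(H_L)$. We will use that this torsor is connected.

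\begin{thm}[Igusa \cite{Igu68} for $i=1$, Gross {\cite[Theorem 3.5]{Gro79}}]\label{thm:gross}
The monodromy representation of the absolute Galois group of $L((t))$ in $\mathrm{Aut}(H_L)$ is surjective. Equivalently, $\Phi$ is a Galois field extension of $L((t))$ with group $\mathrm{Aut}(H_L)$.
\end{thm}

The element $t$ is a $p$-basis of $L((t))$, and thus of its separable algebraic extension $\Phi$. As $\Phi$ is separable over $\F_p$, its cotangent complex is free on $dt$. So Lemma \ref{lem:twolines} applies, and the cotangent complex of $B/\m^r$ over $C_0/\m^r$ is free on $dt$ for all $r$.

Let $V$ be the $\m$-adic completion of $B$. The formula $db=\partial(b)\,dt$ on the quotients $B/\m^r$ defines a continuous $C_0$-linear derivation $\partial\colon V\to V$. We denote by $V_0\subset V$ the closure of the subring generated by $C_0$ and $W(L)\subset E_0$.

\begin{lemma}\label{lem:V}
The ring $V$ is an integral domain of characteristic zero, and the maps $C_0/p^r\to V/p^r$ are injective.
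\end{lemma}
\begin{proof}
By flatness, the associated graded of $V$ for the $\m$-adic filtration is $\mathrm{gr}(C_0)\otimes_{\F_p}\Phi$. This is a polynomial ring over $\Phi$ in which the class of $p$ is one of the variables, which gives the first claim. The maps $C_0/\m^s\to B/\m^s$ are faithfully flat. An element of $C_0$ that lies in $p^rV$ therefore lies in $(p^r)+\m^s$ for all $s$, and hence in $(p^r)$.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel of $\partial\colon V\to V$ is $V_0$.
\end{prop}
\begin{proof}
A Teichm\"uller representative in $W(L)$ is a $p^j$-th power for every $j$, so $\partial$ kills it. Thus $\partial$ vanishes on $V_0$.

For the converse we use Taylor expansions. The cotangent complex of $B/\m^r$ over $(C_0/\m^r)[t]$ vanishes for all $r$. Hence there is a unique continuous $C_0$-algebra map $\tau\colon V\to V[[\epsilon]]$ that is the identity modulo $\epsilon$ and sends $t$ to $t+\epsilon$. Both $\frac{d}{d\epsilon}\circ\tau$ and $\tau\circ\partial$ are continuous $C_0$-linear derivations along $\tau$ sending $t$ to $1$, so they agree. As $V$ is torsionfree, $\partial g=0$ implies $\tau(g)=g$.

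Let $\bar\tau\colon\Phi\to\Phi[[\epsilon]]$ be the reduction of $\tau$. We claim that $\bar\tau(c)=c$ implies $c\in L$. For any $j$ we can write $c=\sum_{0\leq a<p^j}c_a^{p^j}t^a$ with $c_a\in\Phi$, and then
\[ \bar\tau(c)\equiv\sum_{0\leq a<p^j}c_a^{p^j}(t+\epsilon)^a \pmod{\epsilon^{p^j}}. \]
Looking at the largest $a$ with $c_a\neq0$, we see that $c_a=0$ for all $a>0$. So $c$ is a $p^j$-th power in $\Phi$ for every $j$. Choose a finite extension of $L((t))$ in $\Phi$ containing $c$. As $L$ is algebraically closed, it has the form $L((s))$. Since $\Phi$ is separable over it, $c$ is a $p^j$-th power already in $L((s))$ for every $j$. Thus $c\in L$.

Now let $g\in\m^rV$ satisfy $\partial g=0$. Its class in $\m^r/\m^{r+1}\otimes_{\F_p}\Phi$ is fixed by $1\otimes\bar\tau$ and thus lies in $\m^r/\m^{r+1}\otimes_{\F_p}L$. We can therefore subtract an element of $V_0\cap\m^rV$ from $g$ to obtain an element of $\m^{r+1}V$ that is again killed by $\partial$. Iterating this shows $g\in V_0$.
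\end{proof}

As $C\otimes E$ has flat homotopy groups over $C_*$, its $K(i)$-localization is computed by $\m$-adic completion (see e.g.\ \cite[Proposition 8.4]{HS99}). Thus $\pi_*L_{K(i)}(C\otimes E)=V[\beta^{\pm1}]$.

\begin{prop}\label{prop:zero}
For $k\neq0$, the map
\[ \pi_{2k}L_{K(i)}\TC^-(E)\xrightarrow{\ \mu\ }\pi_{2k}L_{K(i)}E\longrightarrow\pi_{2k}L_{K(i)}(C\otimes E)=V\beta^k \]
is zero.
\end{prop}
\begin{proof}
Let $x$ be an element of the source and $g\beta^k$ its image. Smashing with $C/J$ inverts $K(i)$-equivalences, so $x$ defines a class in $\pi_{2k}(C/J\otimes\THH(E)^{h\T})$. The map $\THH(E)^{h\T}\to\THH(E)$ is equivariant for the trivial action on its source. Hence the image of $x$ in $\pi_{2k}(C/J\otimes\THH(E))$ is killed by the Connes operator. By Lemma \ref{lem:twolines}, this image is the reduction of $g\beta^k$ modulo $J$, and $\partial g\equiv0$ modulo $J$. As this holds for all $J$, we get $\partial g=0$, and so $g\in V_0$ by Proposition \ref{prop:kernel}.

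A central element of infinite order in the Morava stabilizer group induces an automorphism $\psi$ of the ring spectrum $C$. It is the identity on $C_0$ and sends $\beta$ to $a\beta$ for some $a\in\Z_p^\times$ of infinite order. The continuous automorphism of $V[\beta^{\pm1}]$ induced by $\psi\otimes\mathrm{id}_E$ fixes $C_0$ and the image of $\pi_*L_{K(i)}E$. It therefore fixes both $g\in V_0$ and $g\beta^k$. We obtain $(a^k-1)g=0$, and $g=0$ by Lemma \ref{lem:V}.
\end{proof}

\section{Detecting the image of $J$}\label{sec:detect}
We now prove Theorem \ref{thm:intro2}. All three parts begin with the following form of the chromatic Nullstellensatz.

\begin{thm}[{Burklund--Schlank--Yuan \cite[Theorem D]{BSY22}}]\label{thm:null}
If an $E_\infty$-ring $R$ has height at least $h\geq1$, then there are an algebraically closed field $L$ of characteristic $p$ and an $E_\infty$-map $R\to E_h(L)$.
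\end{thm}

Let $k\geq1$ and let $\theta\in\pi_{2k-1}\S$ satisfy $p^r\theta=0$. Choose $\xi\in\pi_{2k}(\S/p^r)$ with boundary $\theta$. The image of $\xi$ in $\pi_{2k}(KU/p^r)\cong\Z/p^r\subset\Q/\Z$ does not depend on this choice, and up to sign it is the complex $e$-invariant of Adams \cite{Ada66}. \emph{Throughout this section we fix such $\theta$ and $\xi$ and assume that the $e$-invariant is non-zero.} Examples are $\eta$ for $p=2$ and $\alpha_1$ for odd $p$.

\begin{lemma}\label{lem:criterion}
Let $\S\to X\xrightarrow{f}Y$ be maps of spectra. If $\pi_{2k}f=0$ and the image of $\xi$ in $\pi_{2k}(Y/p^r)$ is non-zero, then the image of $\theta$ in $\pi_{2k-1}X$ is non-zero.
\end{lemma}
\begin{proof}
If $\theta$ vanishes in $X$, then the image of $\xi$ in $\pi_{2k}(X/p^r)$ is the reduction of some $x\in\pi_{2k}X$. Its image in $\pi_{2k}(Y/p^r)$ is then the reduction of $f(x)=0$.
\end{proof}

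\subsection{The argument in heights at least two}

\begin{thm}\label{thm:periodic}
Let $i\geq1$ and let $R$ be an $E_\infty$-ring of height at least $i+1$. Then $\theta$ is non-zero in $\pi_*L_{K(i)}\TC^-(R)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:null} we may assume that $R=E=E_{i+1}(L)$. We apply Lemma \ref{lem:criterion} to the map
\[ L_{K(i)}\TC^-(E)\to L_{K(i)}(C\otimes E), \]
which is zero on $\pi_{2k}$ by Proposition \ref{prop:zero}. It remains to see that $\xi$ is non-zero in $(V/p^r)\beta^k$. By Lemma \ref{lem:V}, it suffices to see that $\xi$ is non-zero in $\pi_{2k}(C/p^r)$.

The ring $KU_0C$ is torsionfree by Landweber exactness. It is non-zero modulo $p$, since the formal group of $C$ has height one at some point of $\Spec C_0/p$. Hence $\pi_{2k}(KU/p^r)\to\pi_{2k}(KU\otimes C/p^r)$ is injective, and $\xi$ is non-zero in the target. But the map from $\S/p^r$ to this target also factors through $C/p^r$.
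\end{proof}

\subsection{The arguments in height one}
Here a rational computation suffices. As all formal groups of height one over $L$ are multiplicative, there is an $E_\infty$-map $KU\to E_1(L)$, which on homotopy groups is $\Z[\beta^{\pm1}]\to W(L)[\beta^{\pm1}]$. In particular, $\xi$ is non-zero in the mod-$p^r$ homotopy of $E_1(L)$ and of its connective cover.

\begin{lemma}\label{lem:rational}
Let $A$ be $ku$ or $E_1(L)$ and set $A_\Q=\pi_*A\otimes\Q$. Then $\pi_*\THH(A)\otimes\Q$ is the de Rham algebra $\Omega^*_{A_\Q/\Q}$. The Connes operator is the de Rham differential and $\mu$ is the projection onto $\Omega^0$.
\end{lemma}
\begin{proof}
Rationally, the Connes operator is a derivation of square zero. So $\iota$ extends to a map of differential graded algebras $\Omega^*_{A_\Q/\Q}\to\pi_*\THH(A)\otimes\Q$. The ring $A_\Q$ is a filtered colimit of smooth $\Q$-algebras. By the Hochschild--Kostant--Rosenberg theorem, the $E^2$-term of the multiplicative skeletal spectral sequence is thus $\Omega^*_{A_\Q/\Q}$. It is generated by the permanent cycles $a$ and $da$, so the spectral sequence collapses and our map is an isomorphism. Finally, $\mu$ kills all $da$ because it is equivariant.
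\end{proof}

\begin{thm}\label{thm:connective}
If $R$ is a connective $E_\infty$-ring of height at least $1$, then $\theta$ is non-zero in $\pi_*\TC^-(R)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:null} we may assume that $R=\tau_{\geq0}E_1(L)$. By Lemma \ref{lem:criterion}, it suffices to show that $\pi_{2k}\TC^-(R)\to\pi_{2k}R$ is zero.

Let $\S_W$ be the spherical Witt vectors of $L$ \cite[Example 5.2.7]{Lur18}. This is a $p$-complete $E_\infty$-ring whose underlying spectrum is a completed sum of spheres, with $\pi_0\S_W=W(L)$ and $\F_p\otimes\S_W\simeq L$. Its universal property provides a map $\S_W\to R$, and $ku\otimes\S_W\to R$ is a $p$-adic equivalence. As $\HH^{\F_p}(L)\simeq L$, the map $\mu\colon\THH(\S_W)\to\S_W$ is a $p$-adic equivalence as well. Hence there is an equivariant equivalence
\[ \THH(R)^\wedge_p\simeq(\THH(ku)\otimes\S_W)^\wedge_p, \]
where $\T$ acts only on the first factor. The groups $\pi_j\THH(ku)$ are finitely generated. We deduce that $\pi_j\THH(R)^\wedge_p\cong\pi_j\THH(ku)\otimes W(L)$, with Connes operator $d\otimes1$.

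By Lemma \ref{lem:rational}, the group $\pi_{2k}\THH(ku)\otimes\Q$ is spanned by $\beta^k$, and $d\beta^k=k\beta^{k-1}d\beta\neq0$. Every element of $\pi_{2k}\THH(R)^\wedge_p$ killed by the Connes operator is therefore torsion. It thus maps to zero in $\pi_{2k}R=W(L)\beta^k$.
\end{proof}

\begin{thm}\label{thm:uncompleted}
If $R$ is an $E_\infty$-ring of height at least $1$, then $\theta$ is non-zero in $\pi_*\THH(R)^{h\T}$.
\end{thm}
\begin{proof}
We may assume that $R=E_1(L)$. Let $x\in\pi_{2k}\THH(R)^{h\T}$ have image $c\beta^k$ in $\pi_{2k}R$. By Lemma \ref{lem:rational}, the image of $x$ in $\pi_{2k}\THH(R)\otimes\Q$ is a closed differential form whose component in $\Omega^0$ is $c\beta^k$. This component is closed on its own, so
\[ 0=\beta^k\,dc+kc\,\beta^{k-1}d\beta. \]
The second summand is independent of the first, so $c=0$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

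The statements about $K(R)$ in Theorem \ref{thm:intro2} follow by applying the trace.

\subsection{Evenness and orientations}

\begin{cor}\label{cor:noteven}
Let $R$ be an $E_\infty$-ring that has height at least $2$, or is connective and has height at least $1$.
\begin{enumerate}[(a)]
\item There is no unital map to $\TC^-(R)$ from a spectrum with even homotopy groups, nor from $MO\langle m\rangle$ for any $m$, nor from $ko$ or $\tmf$.
\item The homotopy groups of $\THH(R)^\wedge_p$ are not concentrated in even degrees.
\end{enumerate}
Part (a) also holds for $\TC(R)$ and $K(R)^\wedge_p$.
\end{cor}
\begin{proof}
By Theorems \ref{thm:periodic} and \ref{thm:connective}, every $\theta$ as above is non-zero in $\TC^-(R)$, while it vanishes in every even spectrum under $\S$.

Choose $j$ with $8j\geq m$ and $(p-1)\mid 4j$. By \cite{Ada66}, the $p$-primary part of the generator of the image of $J$ in degree $8j-1$ has non-zero complex $e$-invariant. This generator vanishes in $MO\langle m\rangle$, since it is the attaching map in the Thom spectrum of a map $S^{8j}\to BO\langle m\rangle$. The spectra $ko$ and $\tmf$ receive unital maps from $MO\langle 8\rangle$, the latter by \cite{AHR10}. This proves (a). Both $\TC(R)$ and $K(R)^\wedge_p$ map unitally to $\TC^-(R)$, so (a) holds for them too.

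If $\THH(R)^\wedge_p$ were even, its homotopy fixed point spectral sequence would collapse and $\TC^-(R)$ would be even. This contradicts (a).
\end{proof}

\section{Maps out of connective Lubin--Tate spectra}\label{sec:maps}
It remains to construct the maps claimed in Theorem \ref{thm:intro1}. The main example also shows that the results of the previous section are sharp.

\begin{prop}\label{prop:sharp}
Let $h\geq1$ and $E=E_h(L)$, equipped with the trivial $\T$-action.
\begin{enumerate}[(a)]
\item The map $\mu$ induces an equivalence $L_{K(h)}\TC^-(E)\simeq E^{h\T}$ of $E_\infty$-rings. In particular, this spectrum is even.
\item If $h=1$, the $E_\infty$-maps $\TC(E)\to\TC^-(E)\to E^{h\T}$ are equivalences.
\end{enumerate}
\end{prop}
\begin{proof}
The fiber $N$ of $\mu\colon\THH(E)\to E$ is an $E$-module via $\iota$, and it is $K(h)$-acyclic by Corollary \ref{cor:etale}. Hence it is $L_{h-1}$-local. So is the limit $N^{h\T}$, which is therefore $K(h)$-acyclic. As $E^{h\T}$ is $K(h)$-local with homotopy groups $E_*[[x]]$ for a class $x$ of degree $-2$, we obtain (a).

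For $h=1$, the spectra $N$ and $N^{h\T}$ are rational. Thus $\TC^-(E)\simeq E^{h\T}$. Moreover $N^{tC_p}=0$, so $\THH(E)^{tC_p}\simeq E^{tC_p}$. This is an algebra over $KU^{tC_p}$, in which $p$ is invertible. The target of \eqref{eq:TC} therefore vanishes after $p$-completion, and $\TC(E)\simeq\TC^-(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Since $\TC(R)$ maps to $\TC^-(R)$, it suffices to construct maps to the former and to exclude maps to the latter.

For $n=1$, let $R=\OO_{\C_p}$, which is connective and has height $0$. The map $K(R)\to K(\C_p)$ is a $p$-adic equivalence (see \cite[Lemma 3.1]{Niz98}). Choosing a field isomorphism $\C_p\cong\C$, we obtain an $E_\infty$-map $K(\C_p)\to ku$, which is a $p$-adic equivalence by \cite{Sus84}. The trace now gives an $E_\infty$-map $ku_p\simeq K(R)^\wedge_p\to\TC(R)$.

For $n=2$, note that $E_2$ has height at least $1$. Theorem \ref{thm:null} thus provides an $E_\infty$-map $E_2\to R$ with $R=E_1(L)$, a ring of height $1$. Using Proposition \ref{prop:sharp}, we obtain $E_\infty$-maps
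\[ e_2\to E_2\to R\to R^{h\T}\simeq\TC(R). \]

Now let $R$ have height $n-1$, and assume either that $n\geq3$, or that $n=2$ and $R$ is connective. As $e_n$ is even, Corollary \ref{cor:noteven} shows that there is no unital map $e_n\to\TC^-(R)$. In the same way, Theorem \ref{thm:uncompleted} excludes a unital map $e_n\to\THH(R)^{h\T}$ for all $n\geq2$.
\end{proof}

\begin{remark}
The same arguments answer the localized question in heights below $n$. Let $1\leq i\leq n-1$. Then there is an $E_\infty$-ring $R$ of height $n-1$ with an $E_\infty$-map $e_n\to L_{K(i)}\TC^-(R)$ if and only if $i=n-1$. For $i<n-1$ such a map is excluded by Theorem \ref{thm:periodic}. For $i=n-1$, choose a map $E_n\to R=E_{n-1}(L)$ by Theorem \ref{thm:null} and apply Proposition \ref{prop:sharp}(a).
\end{remark}

\end{document}
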